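\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcl}{\mathcal{L}}
\DeclareMathOperator{\real}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\title{A short proof of spectral stability for the critical extended Fisher-KPP front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Avery and Gar\'enaux proved that the critical front in the extended Fisher-KPP equation has neither unstable eigenvalues nor a resonance at the origin, provided the fourth order coefficient is small. We give an elementary proof under the same assumptions. A single energy identity, in which the singular term has a favorable sign, handles the whole closed right half plane at once. The front itself comes from a contraction built on an explicit Green's function. No Fredholm theory, far-field/core decomposition or Evans function is needed. For the standard quadratic and cubic nonlinearities, the identity applies to every critical front throughout the range in which the pinched double root is simple.
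\end{abstract}

\section{Introduction}

\subsection{Background and main results}

The extended Fisher-KPP equation
\begin{equation}\label{e: EFKPP}
u_t=-\delta^2u_{xxxx}+u_{xx}+f(u)
\end{equation}
is a standard test case for front propagation in the absence of a comparison principle \cite{DeeSaarloos}. We take $f:\R\to\R$ smooth, with $f(0)=f(1)=0$ and $f'(0)>0>f'(1)$. For $12\delta^2f'(0)<1$, the linear spreading speed $c_*(\delta)$ and the associated decay rate $\eta_*(\delta)>0$ are given by
\begin{equation}\label{e: speed}
\eta_*^2=\frac{2f'(0)}{1+\sqrt{1-12\delta^2f'(0)}},\qquad c_*=2\eta_*-4\delta^2\eta_*^3.
\end{equation}
A \emph{critical front} is a solution of
\begin{equation}\label{e: front}
-\delta^2q''''+q''+c_*q'+f(q)=0,\qquad q(-\infty)=1,\quad q(\infty)=0.
\end{equation}
Let $\omega_*$ be a smooth positive weight, equal to $1$ for $x\le-1$ and to $e^{\eta_*x}$ for $x\ge1$. The weighted linearization about a critical front $q_*$ is
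\[
\mcl(\delta)=\omega_*\big(-\delta^2\partial_x^4+\partial_x^2+c_*\partial_x+f'(q_*)\big)\omega_*^{-1}:H^4(\R)\subset L^2(\R)\to L^2(\R).
\]
We call $q_*$ \emph{spectrally stable} if $\mcl(\delta)$ has no eigenvalue with $\real\lambda\ge0$ and $\mcl(\delta)u=0$ has no nonzero bounded solution. Throughout, we assume one of the following.
\begin{itemize}
\item[(A)] $0<f(u)\le f'(0)u$ for $u\in(0,1)$. This holds in particular if $f''<0$ on $(0,1)$.
\item[(B)] For $\delta=0$ there is a spectrally stable critical front.
\end{itemize}
These cover all nonlinearities allowed in \cite[Sections 1.1 and 1.2]{AG}.

Rottsch\"afer and Wayne \cite{RW} constructed fronts for small $\delta$ by geometric singular perturbation theory, and proved their nonlinear stability with weighted energy functionals. Avery and Gar\'enaux \cite{AG} then obtained the two results below, with a slightly less precise expansion in the first. The second is their main theorem.

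\begin{thm}[Existence of the critical front]\label{t: existence}
For small $|\delta|$ there is a smooth critical front $q_*(\cdot;\delta)$, continuous in $\delta$ with values in $L^\infty(\R)$, such that
\[
q_*(x;\delta)=(\mu(\delta)+x)e^{-\eta_*(\delta)x}+\mathrm O\big(e^{-\frac32\eta_*(\delta)x}\big),\qquad x\to\infty,
\]
uniformly in $\delta$. Here $\mu(\delta)=\mu(0)+\mathrm O(\delta^2)$ and $\eta_*(\delta)=\sqrt{f'(0)}+\mathrm O(\delta^2)$.
\end{thm}

\begin{thm}[Spectral stability]\label{t: stability}
There is $\delta_0>0$ such that, for $|\delta|<\delta_0$ and $\real\lambda\ge0$, the only bounded solution of $(\mcl(\delta)-\lambda)u=0$ is $u=0$. In particular, $q_*(\cdot;\delta)$ is spectrally stable.
\end{thm}

These statements supply the hypotheses on the front under which Avery and Scheel prove sharp $t^{-3/2}$ decay of perturbations \cite{AS1} and selection by steep initial data \cite{AS2}; see \cite{AHS} for a survey. Our purpose is to prove them by elementary means. The stability argument also gives a result which does not require $\delta$ to be small.

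\begin{corollary}[Stability without smallness]\label{c: large delta}
Let $12\delta^2f'(0)<1$. Every critical front $q_*$ with $f'(q_*)\le f'(0)$ on $\R$ is spectrally stable. This condition holds for every critical front if $f(u)=u-u^3$, or if $f$ is concave on $\R$.
\end{corollary}

\subsection{Remarks}

\noindent\textbf{General approach -- the sign of the singular term.} We conjugate with the pure exponential $e^{\eta_*x}$ on the whole line. If $u$ is an eigenfunction, then $v=e^{\eta_*x}\omega_*^{-1}u$ lies in $H^4(\R)$, and testing its equation with $\bar v$ gives
\[
(\real\lambda)\|v\|_{L^2}^2=-\delta^2\|v''\|_{L^2}^2-(1-6\delta^2\eta_*^2)\|v'\|_{L^2}^2-\int_\R\big(f'(0)-f'(q_*)\big)|v|^2\,dx.
\]
If $f'(q_*)\le f'(0)$, this already excludes eigenvalues with $\real\lambda\ge0$. In Proposition \ref{p: Liouville} we use a pointwise form of the identity, which also covers bounded solutions. Completing a square then handles general $f$.

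\medskip
\noindent\textbf{Earlier methods.} The proof in \cite{AG} regularizes the singular perturbation with a preconditioner, following \cite{GS}, and treats three spectral regions separately. Near the origin it combines Fredholm theory, a far-field/core decomposition and a Lyapunov-Schmidt reduction. Large eigenvalues are excluded by an unweighted energy estimate, and intermediate ones by a limiting argument. The robustness theorem in \cite{AS2} concerns perturbations which preserve the order of the equation, so it does not apply at $\delta=0$.

Our ingredients are classical. Exponential conjugation goes back to Sattinger \cite{Sattinger}, and the weighted energy method of \cite{RW} is the closest precedent for our identity. Completing the square with the logarithmic derivative of a positive supersolution is Jacobi's device; see \cite[Chapter XI]{Hartman}. The operator $K_\eps$ in Section \ref{s: existence} is a variant of the preconditioner of \cite{AG}, chosen to invert an exact factor of the equation. We use it only to construct the front.

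\medskip
\noindent\textbf{The constant $\mu(0)$.} The existence theorem in \cite{AG} is stated with $\mu(\delta)=1+\mathrm O(\delta)$. The constant $1$ there should be read as $\mu(0)$, which is determined by $f$. For instance, if (A) holds and $f'(0)=1$, then $e^xq_*(x;0)$ is convex and lies above its asymptote, so $\mu(0)\le q_*(0;0)<1$.

\medskip
\noindent\textbf{Range of $\delta$.} Corollary \ref{c: large delta} covers the range of $\delta$ proposed in \cite[Section 1.2]{AG}. It makes no claim about existence of fronts in that range; for results of this kind, see \cite{BHV}.

\medskip
\noindent\textbf{Notation and outline.} Constants are independent of the spatial variable and, in Sections \ref{s: preliminaries} and \ref{s: existence}, of small $\delta$. We write $h_1\asymp h_2$ if $h_1/h_2$ lies between two positive constants. Section \ref{s: preliminaries} rescales the problem and collects what we need at $\delta=0$. Section \ref{s: existence} proves Theorem \ref{t: existence}. Section \ref{s: stability} proves Theorem \ref{t: stability} and Corollary \ref{c: large delta}.

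\section{Preliminaries}\label{s: preliminaries}

\subsection{Rescaling}

Set
\[
y=\eta_*x+\log\eta_*,\qquad q_*(x)=Q(y),\qquad \eps=\frac{\delta^2\eta_*^4}{f'(0)},\qquad g(u)=u-\frac{f(u)}{f'(0)}.
\]
Then $g(0)=g'(0)=0$ and $g'(1)>1$. By \eqref{e: speed}, we have $\eta_*^2/f'(0)=1+3\eps$ and $c_*\eta_*/f'(0)=2+2\eps$. Also $0\le\eps<\frac13$ and $\eps=\mathrm O(\delta^2)$. After division by $f'(0)$, the equation in \eqref{e: front} factors as
\begin{equation}\label{e: Q}
(1+2\eps\partial_y-\eps\partial_y^2)(\partial_y+1)^2Q=g(Q).
\end{equation}
Given $u$, put $v(y)=e^{\eta_*x}\omega_*(x)^{-1}u(x)$. Then $(\mcl(\delta)-\lambda)u=0$ becomes
\begin{equation}\label{e: v}
-\eps v''''+4\eps v'''+av''=\big(g'(Q)+\Lambda\big)v,\qquad a=1-3\eps>0,\quad\Lambda=\lambda/f'(0).
\end{equation}
Since $e^{\eta_*x}\omega_*^{-1}$ is bounded, $v$ is bounded whenever $u$ is.

\subsection{The front at $\delta=0$}

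In case (B), let $Q_0$ be the given front, rescaled as above. In case (A), the classical existence theorem \cite{KPP,AW} provides a front with speed $2\sqrt{f'(0)}$ and negative derivative, and we let $Q_0$ be its rescaling. Put
\[
\psi=-e^yQ_0',\qquad\kappa=\sqrt{g'(1)}-1>0.
\]
Differentiating $(\partial_y+1)^2Q_0=g(Q_0)$ shows that $\psi''=g'(Q_0)\psi$.

\begin{lemma}\label{l: Q0}
After a translation, $Q_0=(y+\mu_0)e^{-y}+\mathrm O(e^{-3y/2})$ as $y\to\infty$, for some $\mu_0\in\R$. Moreover,
\[
\psi\asymp e^{(1+\kappa)y}\ \text{ for }y\le0,\qquad\psi\asymp1+y\ \text{ for }y\ge0,\qquad|\psi'|\le C\psi.
\]
\end{lemma}

\begin{proof}
In the phase plane, $(1,0)$ is a saddle with unstable eigenvalue $\kappa$. Hence $e^{-\kappa y}Q_0'$ has a nonzero limit at $-\infty$, and $Q_0''=\mathrm O(e^{\kappa y})$ there. The origin is a sink with double eigenvalue $-1$, so $Q_0=\mathrm O(e^{-3y/4})$ at $+\infty$. Integrating $(e^yQ_0)''=e^yg(Q_0)=\mathrm O(e^{-y/2})$, we find $b_0,b_1$ such that, up to errors $\mathrm O(e^{-y/2})$,
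\[
e^yQ_0=b_1y+b_0,\qquad\psi=b_1y+b_0-b_1,\qquad\psi'=b_1.
\]
It remains to show that $\psi>0$ and $b_1\ne0$. Then $b_1>0$, and a translation makes $b_1=1$.

In case (A), we know that $\psi>0$, and $g(Q_0)\ge0$. Thus $e^yQ_0$ is convex, positive, and tends to $0$ at $-\infty$, which forces $b_1>0$.

In case (B), $b_1=0$ would make $\omega_*q_*'$ a nonzero bounded solution of $\mcl(0)u=0$, so $b_1\neq0$. Positivity of $\psi$ is Sturm's argument. If $\psi(y_0)=0$, the form $\int|v'|^2+g'(Q_0)|v|^2$ vanishes at $v=\psi\mathbf 1_{y<y_0}\in H^1(\R)$. This function has a corner, so it is not a minimizer, and the form takes negative values. The essential spectrum of $-\partial_y^2+g'(Q_0)$ is $[0,\infty)$, so this operator has an eigenvalue $-\Lambda<0$. Since $g'(1)+\Lambda>1$, the eigenfunction decays at $-\infty$ with an exponential rate greater than $1$. It therefore corresponds to an eigenfunction of $\mcl(0)$ with positive eigenvalue, contrary to (B). So $Q_0'$ has no zero, and $\psi>0$.
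\end{proof}

\subsection{A positive Green's operator}

Define the weights
\[
m(y)=\min\{e^{\kappa y/2},e^{-y}\},\qquad\rho(y)=\min\{e^{\kappa y/2},e^{-3y/2}\}.
\]
Let $X\subset C^2(\R)$ and $Y\subset C^0(\R)$ be the Banach spaces of real functions with finite norms
\[
\|w\|_X=\sup\frac{|w|+|w'|+|w''|}{m},\qquad\|h\|_Y=\sup\frac{|h|}{\rho}.
\]

\begin{lemma}\label{l: G}
The formula
\[
Gh(y)=e^{-y}\psi(y)\int_y^\infty\frac1{\psi(s)^2}\int_{-\infty}^se^t\psi(t)h(t)\,dt\,ds
\]
defines a bounded operator $G:Y\to X$. It satisfies $G\rho\asymp m$ and
\begin{equation}\label{e: G}
\big[(\partial_y+1)^2-g'(Q_0)\big]Gh=-h.
\end{equation}
\end{lemma}

\begin{proof}
Take $h=\rho$ and use Lemma \ref{l: Q0}. The inner integral is $\asymp e^{(2+3\kappa/2)s}$ for $s\le0$, and $\asymp1$ for $s\ge0$. The outer integrand is therefore $\asymp e^{-\kappa s/2}$ and $\asymp(1+s)^{-2}$, respectively. So the outer integral is $\asymp e^{-\kappa y/2}$ for $y\le0$ and $\asymp(1+y)^{-1}$ for $y\ge0$. This gives $G\rho\asymp m$.

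For $h\in Y$, the same bounds and $|\psi'|\le C\psi$ give $|Gh|+|(Gh)'|\le C\|h\|_Ym$. Differentiating twice and using $\psi''=g'(Q_0)\psi$ gives \eqref{e: G}, which in turn bounds $(Gh)''$.
\end{proof}

\section{Existence of the critical front -- proof of Theorem \ref{t: existence}}\label{s: existence}

We have $1+2\eps\partial_y-\eps\partial_y^2=(1-\alpha\partial_y)(1+\beta\partial_y)$, where $\alpha=\sqrt{\eps+\eps^2}-\eps$ and $\beta=\sqrt{\eps+\eps^2}+\eps$ are nonnegative. On bounded functions, the inverse of this operator is the average
\begin{equation}\label{e: K}
K_\eps h(y)=\int_0^\infty\!\!\int_0^\infty e^{-s-t}\,h(y+\alpha s-\beta t)\,ds\,dt.
\end{equation}
Since $\rho(y+z)\le e^{C|z|}\rho(y)$, we have $\|K_\eps\|_{Y\to Y}\le2$ for small $\eps$.

\begin{proof}[Proof of Theorem \ref{t: existence}]
We solve $(\partial_y+1)^2Q=K_\eps g(Q)$ with $Q=Q_0+w$ and $w\in X$. Since $K_\eps=1+\eps K_\eps(\partial_y^2-2\partial_y)$, this equation reads
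\begin{equation}\label{e: w}
\big[(\partial_y+1)^2-g'(Q_0)\big]w=N(w)+\eps K_\eps M(w),
\end{equation}
where
\[
N(w)=g(Q)-g(Q_0)-g'(Q_0)w,\qquad M(w)=g''(Q)(Q')^2+g'(Q)(Q''-2Q').
\]
Let $w,\tilde w$ lie in the unit ball of $X$. As $m^2\le\rho$,
\[
\|N(w)-N(\tilde w)\|_Y\le C\big(\|w\|_X+\|\tilde w\|_X\big)\|w-\tilde w\|_X.
\]
The map $M$ is bounded and Lipschitz from this ball to $Y$. Indeed, for $y\le0$ we have $m=\rho$, and $Q',Q''$ are $\mathrm O(\rho)$. For $y\ge0$, the functions $Q,Q',Q''$ are $\mathrm O(e^{-3y/4})$, and $M$ vanishes to second order at $(Q,Q',Q'')=0$.

Consequently the map
\[
\Phi_\eps(w)=-G\big[N(w)+\eps K_\eps M(w)\big]
\]
satisfies $\|\Phi_\eps(0)\|_X\le C\eps$, and has Lipschitz constant at most $C(R+\eps)$ on the ball of radius $R\le1$ in $X$. Fix $R$ small. For all small $\eps$, $\Phi_\eps$ is then a $\frac12$-contraction of this ball, and its fixed point satisfies $\|w\|_X\le C\eps$. By \eqref{e: G}, $w$ solves \eqref{e: w}. Applying $1+2\eps\partial_y-\eps\partial_y^2$ shows that $Q$ solves \eqref{e: Q}, and so is smooth. It has the same limits as $Q_0$.

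Next, $\eps K_\eps M(w)=K_\eps g(Q)-g(Q)$ and $\partial_yg(Q)\in Y$. By \eqref{e: K} and the mean value theorem, this term is Lipschitz in $(\alpha,\beta)$ with values in $Y$. Hence $\Phi_\eps(w)$ is continuous in $\eps$ for each $w$, and so is the fixed point. Since $(1+|y|)Q'$ is uniformly bounded, $q_*(x;\delta)=Q(\eta_*x+\log\eta_*)$ is continuous in $\delta$, uniformly in $x$.

Finally, for $y\ge0$ we have $e^yw=\mathrm O(\eps)$, and \eqref{e: w} gives $(e^yw)''=\mathrm O(\eps e^{-y/2})$. Therefore $e^yw=b+\mathrm O(\eps e^{-y/2})$ for a constant $b=\mathrm O(\eps)$. Together with Lemma \ref{l: Q0}, this is the claimed expansion, with $\mu(\delta)=(\mu_0+b+\log\eta_*)/\eta_*$.
\end{proof}

\section{Eigenvalues and resonances -- proof of Theorem \ref{t: stability}}\label{s: stability}

The following criterion holds for every $\eps\in[0,\frac13)$ and every critical front $Q$.

\begin{prop}\label{p: Liouville}
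Suppose that there is a bounded real function $r\in C^1(\R)$ such that
\[
W:=g'(Q)-a(r'+r^2)
\]
is nonnegative and not identically zero. If $\real\Lambda\ge0$, then every bounded solution of \eqref{e: v} vanishes.
\end{prop}

\begin{proof}
The derivatives of $v$ up to the order $n$ of \eqref{e: v} are bounded. To see this, use the interpolation inequality $\sup|v^{(j)}|\le\theta\sup|v^{(n)}|+C_\theta\sup|v|$, for $j<n$ and small $\theta$, on unit intervals, and bound $v^{(n)}$ by the equation. Hence the flux
\[
J=\real\Big[a\bar v(v'-rv)+\eps\big(-\bar vv'''+\bar v'v''+4\bar vv''-2|v'|^2\big)\Big]
\]
is bounded. Differentiating and using \eqref{e: v}, we obtain
\begin{equation}\label{e: flux}
J'=\eps|v''|^2+a|v'-rv|^2+(\real\Lambda+W)|v|^2\ge0.
\end{equation}
So $J$ has finite limits at $\pm\infty$, and both $\eps v''$ and $v'-rv$ lie in $L^2(\R)$. Now regroup the terms of $J$ as
\[
J=\real\big[a\bar v(v'-rv)+\eps(6\bar v+2\bar v')v''\big]-\eps\,\partial_y\real\big[\bar v(v''+2v')\big].
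\]
The first term is in $L^2(\R)$, and the second is the derivative of a bounded function. The averages of $J$ over $[0,L]$ and $[-L,0]$ therefore tend to zero as $L\to\infty$. Thus $J(\pm\infty)=0$, and $J\equiv0$ by monotonicity. By \eqref{e: flux}, $v$ vanishes on an interval where $W>0$, and hence everywhere by uniqueness for \eqref{e: v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: stability}]
By Theorem \ref{t: existence},
\begin{equation}\label{e: closeness}
\|Q-Q_0\|_{L^\infty}\to0\ \text{ as }\delta\to0,\qquad|Q|+|Q_0|\le C\min\{1,e^{-3y/4}\},
\end{equation}
with $C$ independent of $\delta$. Take $\phi=e^yG\rho>0$ and $r=\phi'/\phi$. By Lemma \ref{l: G}, $r$ is bounded and
\[
r'+r^2=\frac{\phi''}{\phi}=g'(Q_0)-\frac{\rho}{G\rho},\qquad\frac{\rho}{G\rho}\asymp\frac\rho m=\min\{1,e^{-y/2}\}=:\sigma.
\]
From \eqref{e: closeness} and $g'(0)=0$, we get $|g'(Q_0)|\le C\sigma$ and
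\[
|g'(Q)-g'(Q_0)|\le C|Q-Q_0|\le C\|Q-Q_0\|_{L^\infty}^{1/3}\,\sigma.
\]
Hence, with constants $c_0,C>0$ independent of small $\delta$,
\[
W=(1-3\eps)\frac{\rho}{G\rho}+3\eps g'(Q_0)+g'(Q)-g'(Q_0)\ge\Big(c_0-C\eps-C\|Q-Q_0\|_{L^\infty}^{1/3}\Big)\sigma.
\]
This is positive for small $\delta$, and Proposition \ref{p: Liouville} applies. Functions in $H^4(\R)$ are bounded, so eigenfunctions are excluded as well.
\end{proof}

The only properties of $Q$ used here are \eqref{e: closeness}. The fronts constructed in \cite[Section 3]{AG} have these properties by the form of the ansatz there, so the proof applies to them verbatim.

\begin{proof}[Proof of Corollary \ref{c: large delta}]
The condition $f'(q_*)\le f'(0)$ says that $g'(Q)\ge0$. Since $g'(Q(y))\to g'(1)>0$ as $y\to-\infty$, Proposition \ref{p: Liouville} applies with $r=0$. For $f(u)=u-u^3$, we have $g'(Q)=3Q^2\ge0$.

If $f$ is concave on $\R$, then $g\ge0$ on $\R$ and $g'\ge0$ on $[0,\infty)$. The derivatives of $Q$ are bounded, by interpolation as above, so \eqref{e: Q} and \eqref{e: K} give $(e^yQ)''=e^yK_\eps g(Q)\ge0$. A convex function tending to $0$ at $-\infty$ is nonnegative. Thus $Q\ge0$, and $g'(Q)\ge0$.
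\end{proof}

\end{document}
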